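# Crossing numbers of twisted cables and Whitehead doubles

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an adequate knot $K$, we determine the crossing number of each cable and each Whitehead double of $K$ up to an explicit error which does not grow with the amount of twisting. In particular $c(K_{p,q})$ is asymptotic to $p^2c(K)+(p-1)|q-pw|$ as $p\to\infty$, uniformly in $q$ and $K$, where $w$ is the writhe of an adequate diagram. We also find the exact crossing numbers of the Whitehead doubles of the $(2,n)$-torus knot with twisting at least $n+2$. We do not obtain an exact formula for every adequate companion.

## §0. Introduction

The crossing number $c(K)$ of a knot $K$ is the least number of crossings in a diagram of $K$. It is realized by reduced alternating diagrams and, more generally, by adequate diagrams [LT], [Th2]. Much less is known for satellite knots, even when the companion is alternating.

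There is an obvious candidate for a minimal diagram of a cable or a Whitehead double. Start with an adequate diagram $D$ of $K$, of writhe $w$, and draw parallel copies of it. Then insert the twists needed to correct the framing, and a clasp if one is called for. We call the result the *standard diagram*. Parallels of an adequate diagram are adequate, but the extra twists destroy this property, and with it the usual proof of minimality.

The known exact results for general adequate companions concern framings which need almost no correction. Kalfagianni and Lee [KL] proved that an untwisted Whitehead double $W$ of an adequate knot satisfies
$$4c(K)+1\le c(W)\le 4c(K)+2+2|w|,$$
and that $c(W)=4c(K)+2$ when $w=0$. For the $p$-strand cable $K_{p,q}$, Kalfagianni and McConkey [KM] proved that $c(K_{p,q})\ge p^2c(K)+1$, with equality when $p=2$ and $q=2w\pm1$. These lower bounds count the crossings of the parallel, but not the twists.

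At the other extreme, Baker and Motegi [BM] found the rate at which $c(K_{p,q})$ grows under repeated twisting, with $K$ and $p$ fixed. That rate does not involve $K$. Certain cables which are positive braids can be handled by Diao's inequality [Di]. The crossing number of general Whitehead doubles is recorded as an open problem in [BJV].

In this paper we give lower bounds which count both kinds of crossing at once. Write $s_A$ for the number of circles in the all-$A$ state of $D$, and $k_A$ for the number of blocks of its state graph. Define $s_B$ and $k_B$ similarly. (These terms are recalled in §1.) For a reduced prime alternating diagram, $s_A$ and $s_B$ count the regions of the two colours, and $k_A=k_B=1$.

**Theorem 1.** *Let $K$ be a non-trivial knot with an adequate diagram of writhe $w$. Let $p\ge2$ and $q$ be coprime, and put*
$$N=p^2c(K)+(p-1)|q-pw|.$$
*Let $(s,k)=(s_A,k_A)$ if $q>pw$, and $(s,k)=(s_B,k_B)$ if $q<pw$. Then*
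$$N-(p-1)s-k+2\ \le\ c(K_{p,q})\ \le\ N.$$
*In particular $(1-\frac1p)N<c(K_{p,q})\le N$.*

So if $p\to\infty$ and $q/p\to\lambda$, then $c(K_{p,q})/p^2\to c(K)+|\lambda-w|$.

Let $W_\pm(K,f)$ be the $f$-twisted Whitehead double of $K$ with positive or negative clasp. Here $f=0$ is the Seifert framing.

**Theorem 2.** *With $K$ and $w$ as above, put $\tau=2(f-w)\pm\frac12$ and $N=4c(K)+|\tau|+\frac32$. Let $(s,k)=(s_A,k_A)$ if $\tau>0$, and $(s,k)=(s_B,k_B)$ if $\tau<0$. Then*
$$N-s-k+2\ \le\ c(W_\pm(K,f))\ \le\ N.$$

For example, let $K$ have a reduced prime alternating diagram with all crossings positive. Then $w=c(K)$ and $s_B=2g(K)+1$, so
$$6c(K)+1-2g(K)\ \le\ c(W_+(K,0))\ \le\ 6c(K)+1.$$
For companions of genus one this leaves three possible values, however large $c(K)$ is.

For the positive torus knot $T_{2,n}$ and $\tau>0$, Theorem 2 leaves two possible values. We can decide between them once $\tau\ge\frac52$.

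**Theorem 3.** *Let $n\ge3$ be odd. Then*
$$c(W_+(T_{2,n},f))=2n+2f+2\quad\text{for all } f\ge n+1,$$
$$c(W_-(T_{2,n},f))=2n+2f+1\quad\text{for all } f\ge n+2.$$

The main tool is the $z$-degree of the Kauffman polynomial, which gives information about diagrams that are adequate on one side only.

**Proposition 4.** *Let $J$ be a non-alternating knot with an $A$-adequate diagram having $N$ crossings, whose state graph has $k$ blocks. Then $\deg_zF_J\ge N-k$, and so $c(J)\ge N-k+2$.*

Proposition 4 is a short consequence of Thistlethwaite's work [Th1], [Th2], and we claim no novelty for it. One-sided adequacy has also been applied to Whitehead doubles by Stoimenow [St], to show that their Jones polynomials are non-trivial. What gives Theorems 1 and 2 is that twisting creates no new blocks, while taking $p$ parallels creates only a linear number of them.

For Theorem 3 we show that a diagram smaller than the standard one would itself be adequate on one side. We rule out one side by the bridge number, and the other by Khovanov homology.

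## §1. Notation and preliminaries

Diagrams lie in $S^2$. We write $n(D)$ for the number of crossings of $D$, and $n_\pm(D)$ for the numbers of positive and negative ones. The writhe is $w(D)=n_+(D)-n_-(D)$.

Each crossing has an $A$-smoothing and a $B$-smoothing. At a positive crossing, the $A$-smoothing is the one which respects the orientation. Thus the $A$-smoothing of a positive braid generator $\sigma$, drawn vertically, is a pair of vertical arcs.

Giving every crossing its $A$-smoothing produces $s_A$ disjoint *state circles*. We record each crossing by a *chord* joining the two arcs which replace it. The *state graph* $G_A(D)$ has the circles as vertices and the chords as edges. The diagram is *$A$-adequate* if this graph has no loops. A *block* of a loopless connected graph is a maximal subgraph which is connected, has an edge, and has no cut vertex of its own.

The same definitions apply to $B$, and taking the mirror image exchanges $A$ and $B$. A diagram is *adequate* if it is both $A$- and $B$-adequate. A connected diagram satisfies $s_A+s_B\le n(D)+2$ [Li].

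**The standard diagrams.** Let $D$ be a diagram of $K$ with writhe $w$, and let $D^p$ be its $p$-strand blackboard parallel. The standard diagram of $K_{p,q}$ is obtained by inserting $(\sigma_1\cdots\sigma_{p-1})^{q-pw}$ into $D^p$ along one edge of $D$.

For an integer $m\ge0$, let $R(m+\frac12)$ be the tangle consisting of $m$ copies of $\sigma$ stacked vertically, followed by a clasp made of two copies of $\sigma$ placed side by side. Let $R(-m-\frac12)$ be its mirror image. Then $R(\tau)$ is a rational tangle with $|\tau|+\frac32$ crossings. If $\sigma$ is given fraction $1$, then $R(\tau)$ has fraction $1/\tau$.

The knot $W_\pm(K,f)$ is obtained from $D^2$ by inserting $2(f-w)$ half-twists and a clasp. This is a rational tangle of fraction $1/\tau$, where $\tau=2(f-w)\pm\frac12$. Rational tangles are classified by their fractions, so we may insert $R(\tau)$ instead. This is the standard diagram of the double.

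Counting the crossings of these diagrams gives the upper bounds in Theorems 1 and 2.

Cables and Whitehead doubles of non-trivial knots are prime satellite knots [Sc1]. By Menasco's theorem [Me], they are therefore not alternating.

**The Kauffman polynomial.** The polynomial $\Lambda_D(a,z)$ is a regular isotopy invariant. It equals $1$ on the crossingless circle and is multiplied by $a$ when a positive curl is added. It satisfies
$$\Lambda_D+\Lambda_{D^*}=z(\Lambda_{D_A}+\Lambda_{D_B}),\tag{1}$$
where $D^*$, $D_A$ and $D_B$ are obtained by switching, $A$-smoothing and $B$-smoothing one crossing. For a disjoint union of two diagrams one multiplies their polynomials together, and then by $(a+a^{-1})z^{-1}-1$. The polynomial $F=a^{-w(D)}\Lambda_D$ is a link invariant.

Write $\Lambda_D=\sum u_{r,j}a^rz^j$ and $n=n(D)$. We use four known facts.

* **(K1)** If $u_{r,j}\ne0$, then $|r|+j\le n$ and $r+j\equiv n \pmod 2$ [Th1].
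* **(K2)** There is a non-zero term with $r+j=n$ if and only if $D$ is $A$-adequate. There is one with $-r+j=n$ if and only if $D$ is $B$-adequate [Th2].
* **(K3)** If $D$ is connected and has an overpass of length $\ell\ge1$, then $\deg_z\Lambda_D\le n-\ell$ ([Th1], following Kidwell [Ki]). In particular, a non-alternating knot diagram has $\deg_z\Lambda_D\le n-2$.
* **(K4)** Every knot $J$ has $F_J(\sqrt{-1},z)=1$ [Li].

Facts (K1) and (K2) pass from connected diagrams to all diagrams by the rule for disjoint unions.

## §2. Proof of the general estimates

We first identify the extreme terms of $\Lambda_D$. Put
$$\varphi_D(x)=\sum_r u_{r,n-r}\,x^r .$$
The following is a form of Thistlethwaite's formula for this polynomial [Th2].

**Lemma 5.** *Let $G=G_A(D)$ have $v$ vertices and chromatic polynomial $P_G$. Then*
$$\varphi_D(x)=(-1)^{v-1}\,\frac{P_G(1-x)}{1-x}.$$

*Proof.* We use induction on $n(D)$. If there are no crossings, both sides equal $(x-1)^{v-1}$. If $G$ has a loop, both sides vanish, by (K2).

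Otherwise choose a crossing, with chord $e$. It joins two different circles. Switching the crossing merges these circles and makes $e$ a loop, so $\varphi_{D^*}=0$. By (1) and (K1),
$$\varphi_D=\varphi_{D_A}+\varphi_{D_B}.$$
The state graphs of $D_A$ and $D_B$ are $G-e$ and $G/e$. The result now follows from $P_G=P_{G-e}-P_{G/e}$. ∎

*Proof of Proposition 4.* For a connected graph, $P_G(\lambda)/\lambda$ is multiplicative over blocks. For a single loopless block it has a simple zero at $\lambda=1$, because Crapo's invariant $|P_G'(1)|$ is positive [Cr]. By Lemma 5, the lowest power of $x$ in $\varphi$ for the given diagram is therefore $x^k$. So $a^kz^{N-k}$ occurs in its polynomial $\Lambda$, and $\deg_zF_J\ge N-k$.

A minimal diagram of $J$ is non-alternating, so (K3) gives $c(J)\ge N-k+2$. ∎

It remains to count the blocks for the standard diagrams.

**Lemma 6.** *Let $D$ be an $A$-adequate knot diagram with at least one crossing, having $s$ state circles and $k$ blocks.*

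1. *For $t\ge0$, the diagram obtained by inserting $(\sigma_1\cdots\sigma_{p-1})^t$ into $D^p$ is $A$-adequate and has $k+(p-1)s$ blocks.*
2. *For $\tau>0$, the diagram obtained by inserting $R(\tau)$ into $D^2$ is $A$-adequate and has $k+s$ blocks.*

*Proof.* The state circles of $D$ cut $S^2$ into regions. The adjacency graph of these regions is a tree, with one edge for each circle. For a region $X$, let $G_X$ be the graph formed by the circles of $\partial X$ and the chords in $X$. It is connected, since $D$ is.

The graph $G_A(D)$ is assembled from the graphs $G_X$ along the tree, by identifying the two copies of each circle. So its blocks are the blocks of the graphs $G_X$.

View a crossing of $D$ so that its $A$-smoothing is vertical. In $D^p$ it becomes the positive $2p$-strand braid which exchanges two bundles of $p$ strands. Each of $\sigma_1,\dots,\sigma_{2p-1}$ occurs in this braid, and all of its $A$-smoothings are vertical.

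Each state circle $C$ is therefore replaced by $p$ parallel circles $C^1,\dots,C^p$. There are chords from $C^i$ to $C^{i+1}$ for every $i<p$. The remaining chords come from the occurrences of $\sigma_p$, and are parallel copies of the chords of $D$.

Apart from multiplicities, then, $G_A(D^p)$ is assembled from the same graphs $G_X$ along the same tree. The only change is that the two copies of each circle are now joined by a path of length $p-1$, instead of being identified. This graph has no loops, and each of the $(p-1)s$ new edges is a block.

The inserted positive braid only adds chords from $C^i$ to $C^{i+1}$, for a single circle $C$. This proves (1).

In (2), the vertical twists of $R(\tau)$ likewise add chords from $C^1$ to $C^2$. The clasp adds one small circle, joined by one chord to $C^1$ and by one chord to $C^2$. The block $C^1C^2$ becomes a triangle, and the number of blocks is unchanged. ∎

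*Proof of Theorems 1 and 2.* By taking mirror images we may assume that $q>pw$, respectively $\tau>0$. An adequate diagram of $K$ has $c(K)$ crossings, so the standard diagram has $N$ crossings. Lemma 6 and Proposition 4 give the two lower bounds.

For the last assertion of Theorem 1, note that $k\le s-1$. Also $s_B\ge2$, so $s\le c(K)$. Hence
$$(p-1)s+k-2\ <\ p\,c(K)\ \le\ N/p .\qquad ∎$$

## §3. The standard diagrams of positively twisted doubles of $T_{2,n}$ are minimal

Let $D$ be the closure of $\sigma^n$, with $n\ge3$ odd. Let $E_m$ be obtained by inserting $R(m+\frac12)$ into $D^2$. It has
$$N=4n+m+2$$
crossings. It represents $W_+(T_{2,n},f)$ when $m=2(f-n)$, and $W_-(T_{2,n},f)$ when $m=2(f-n)-1$. So Theorem 3 says that $E_m$ is minimal for all $m\ge2$.

Fix $m\ge 2$, write $E=E_m$, and let $W$ be its knot. The $A$-state of $E$ has four concentric circles $X_1,\dots,X_4$, with several chords between each consecutive pair. It has one further small circle, joined by a single chord to each of $X_1$ and $X_2$. By Lemma 5,
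$$\varphi_E(x)=x^3(1+x).\tag{2}$$

Suppose that a minimal diagram $E'$ of $W$ has fewer than $N$ crossings. By (2), $\deg_zF_W\ge N-3$. By (K3) we must have
$$n(E')=N-1\qquad\text{and}\qquad \deg_zF_W=N-3.$$
By (K1), the coefficient of $z^{N-3}$ in $\Lambda_{E'}$ has the form
$$u_2a^2+u_0+u_{-2}a^{-2}.$$
It is non-zero. By (K4) it vanishes at $a=\sqrt{-1}$, so $u_0=u_2+u_{-2}$. There are thus two cases: either $u_2\ne0$, or else $u_2=0$ and $u_0=u_{-2}\ne0$.

### Case 1: $u_2\neq0$

By (K2), $E'$ is $A$-adequate. We will show that this forces $W$ to have bridge number at most three.

The part of $F_W$ of highest total degree in $a$ and $z$ can be read from either $\varphi_E$ or $\varphi_{E'}$. So these two polynomials differ by a power of $x$. The lowest term of $\varphi_{E'}$ is $u_2x^2$, and therefore
$$\varphi_{E'}(x)=x^2(1+x).$$
By Lemma 5, $G_A(E')$ has chromatic polynomial $\lambda(\lambda-1)^2(\lambda-2)$. After parallel edges are identified, it has four vertices and four edges and contains a triangle. It is therefore a triangle $C,C_1,C_2$ together with a pendant edge $CZ$.

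The chords of the triangle lie in one region of the complement of the state circles. If the chords to $Z$ lay in that same region, $E'$ would be alternating. So $Z$ lies on one side of the circle $C$, and $C_1$ and $C_2$ lie on the other.

**One side of the triangle is a single chord.** We use a theorem of Dasbach and Lin [DL, Theorem 4.1]. Take a connected $A$-adequate diagram, and identify parallel edges of its state graph. Suppose that the resulting graph has $v$ vertices, $e$ edges and $\Delta$ triangles. Call an edge *multiple* if it comes from more than one chord, and let $\mu$ be the number of multiple edges.

Call two multiple edges *intertwined* if they meet at a circle along which their chords occur in the pattern first, second, first, second. Such edges necessarily lie on opposite sides of that circle. Let $\theta$ be the number of intertwined pairs.

The theorem says that, up to a common sign, the first three coefficients at the $A$-end of the Jones polynomial are
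$$1,\qquad -(e-v+1),\qquad \binom{e-v+2}{2}+\mu-\theta-\Delta .$$

Both $E$ and $E'$ have $e-v+1=1$ and $\Delta=1$, so they have the same value of $\mu-\theta$. For $E$, the multiple edges are $X_1X_2$, $X_2X_3$ and $X_3X_4$. Both consecutive pairs are intertwined, since $n\ge2$. Thus $\mu-\theta=1$.

For $E'$, the only pairs which can be intertwined are $\{CZ,CC_1\}$ and $\{CZ,CC_2\}$. So $\theta\le2$, and hence $\mu\le3$. One of the four edges therefore consists of a single chord. It is not $CZ$, since a single chord there would be a curl in the minimal diagram $E'$. After relabelling, we may assume that it is $C_1C_2$ or $CC_2$.

**Three arcs generate the diagram.** We use the theorem of Blair, Kjuchukova, Velazquez and Villanueva [BKVV]. Colour some arcs of a knot diagram. Whenever the over-arc and one under-arc at a crossing are coloured, colour the other under-arc. Their theorem says that if every arc can be coloured starting from $b$ arcs, then the knot has bridge number at most $b$.

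Call the portion of a state circle between consecutive chord ends a *segment*. Each segment lies in an arc of the diagram, and we call it coloured if that arc is. Of two segments which are adjacent around a crossing, one passes over and the other under. So we have the following rule:

> At a chord, all four segments can be coloured once we have coloured either the two on one of its circles, or the two on one side of the chord.

By planarity, on each of $C$, $C_1$ and $C_2$, the chords to the other two of these circles occupy two disjoint intervals. Orient $C$, and start on the segment which follows the last chord to $C_2$. Travelling once around $C$, we meet all the chords to $C_1$ and then all the chords to $C_2$. The chords to $Z$ are interspersed among these.

Colour our starting segment. Also colour the segments of $Z$ and $C_1$ which arrive at the first chords to those circles, on the side from which we approach. Successive chords from $C$ to one and the same circle are joined along that circle by a single segment. So the rule applies at each chord in turn, until we reach the first chord to $C_2$.

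Suppose that $C_1C_2$ is a single chord. The two segments of $C_1$ at this chord are the first and the last that we have coloured on $C_1$. The rule then colours both segments of $C_2$ at this chord. One of them arrives at the first chord from $C$ to $C_2$, on the side from which we approach. We can therefore complete our tour of $C$, and every segment is coloured.

Suppose instead that $CC_2$ is a single chord. When we reach it, both of its segments on $C$ are coloured, since one is our starting segment. The rule colours both of its segments on $C_2$. The chords from $C_1$ to $C_2$ form a single twist region, and the two segments entering one end of it are now coloured. The rule colours the rest.

Thus $W$ has bridge number at most $3$. But $W$ has wrapping number two about a non-trivial knot, so its bridge number is at least $4$ by Schubert's theorem [Sc2]. This rules out Case 1.

### Case 2: $u_2=0$ and $u_0=u_{-2}\neq0$

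By (K2), $E'$ is $B$-adequate. The highest power of $a$ in the coefficient of $z^{N-3}$ is $a^0$ in $\Lambda_{E'}$. In $\Lambda_E$ it is $a^3$, by (2) and (K1). Since $F_W$ is an invariant, $w(E')=w(E)-3$. Together with $n(E')=N-1$, this gives
$$n_+(E')=n_+(E)-2 .$$

For a diagram $X$, let $h(X)$ be the highest degree in which the homology of its unshifted Khovanov complex is non-zero. Here a resolution has degree equal to its number of $B$-smoothings. We use three standard facts from [Kh].

* The number $h(X)-n_-(X)$ is an invariant of the oriented link. It equals $0$ for the unknot and for the negative Hopf link.
* At any crossing, $h(X)\le\max\{h(X_A),\,h(X_B)+1\}$. Also $h(X)\le n(X)$.
* If $X$ is $B$-adequate, then $h(X)=n(X)$.

The first and third facts, applied to $E$ and $E'$, give
$$h(E)=n_+(E')+n_-(E)=N-2=4n+m.\tag{3}$$

We now bound $h(E)$ from above. If we cut across the band of $D^2$, its two edges are joined to each other, and so run in opposite directions. Each crossing of $D$ then contributes two positive and two negative crossings.

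We begin with $E_0$. The $A$-smoothing of one clasp crossing has $4n+1$ crossings, so it has $h\le4n+1$. The $B$-smoothing is $D^2$ with one copy of $\sigma$ inserted; call it $Y$.

Smooth this last crossing of $Y$. The $A$-smoothing is $D^2$, which has $h\le4n$. The $B$-smoothing cuts the band, and gives an unknot diagram with $2n$ negative crossings, which has $h=2n$. Hence $h(Y)\le4n$, and so
$$h(E_0)\le4n+1 .$$

For $j\ge1$, smooth one of the $j$ vertical twist crossings of $E_j$. The $A$-smoothing is $E_{j-1}$. The $B$-smoothing cuts the band, and is a diagram of the Hopf link in which the clasp joins the two components. Orient it so that the clasp is negative. It then has at most $2n+(j-1)+2$ negative crossings. Therefore
$$h(E_j)\le\max\{h(E_{j-1}),\ 2n+j+2\}.$$
By induction,
$$h(E)\le\max\{4n+1,\ 2n+m+2\}.$$
Since $m\ge2$ and $n\ge3$, the right-hand side is less than $4n+m$. This contradicts (3).

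Neither case can occur, so $c(W)=4n+m+2$. Substituting the two values of $m$ proves Theorem 3. ∎

## §4. Further considerations

Our results support the natural expectation about the standard diagrams, which we have not been able to prove in full.

**Conjecture.** *For every non-trivial adequate knot $K$, the upper bounds in Theorems 1 and 2 are equalities.*

The argument of §3 depends on the gap in Theorem 2 being only one crossing. A smaller diagram then has exactly $\deg_zF+2$ crossings, and (K4) forces it to be adequate on one side. When the gap is larger, a smaller diagram need not be adequate on either side, as far as (K1)–(K4) can tell. We know of no substitute for its state graph in that situation. The first cases left open for $T_{2,n}$ include $m=1$, where the estimate in Case 2 no longer contradicts (3), and the untwisted doubles.

The lower bounds themselves need less than we have assumed. Lemma 6 uses only $A$-adequacy. So if a non-trivial knot $K$ has an $A$-adequate diagram $D$, then
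$$\frac{c(K_{p,q})}{p^2}\ \longrightarrow\ n(D)+\lambda-w(D)=\lambda+2n_-(D)$$
whenever $p\to\infty$ and $q/p\to\lambda>w(D)$. This holds whether or not $D$ is minimal.

Now suppose that $K$ has an $A$-adequate diagram $D$ and a $B$-adequate diagram $D'$, but no diagram which is both. We then know the limit for $\lambda>w(D)$ and for $\lambda<w(D')$. Does it exist for the values of $\lambda$ in between, and if so, what is it?
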